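# Noisy Computing of Matroid Rank, Matchings and Minimum Spanning Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study combinatorial optimization through binary queries whose answers are flipped independently with a known probability $p\in(0,1/2)$. The first problem is to compute the size of a largest independent subset of an unknown set, given noisy readings of its $n$ membership bits. Let $\mathcal I$ be any matroid, the matchings of any graph, or an intersection of boundedly many matroids. We show that
$$
(1\pm o(1))\,\frac{\max_{y\in\operatorname{conv}(\mathcal I)}\sum_{e=1}^n\log (ny_e/\delta)}{D_{\mathsf{KL}}(p\|1-p)}
$$
expected queries are necessary and sufficient for error probability $\delta=o(1)$. The second problem is to find the minimum-weight basis of a matroid from noisy comparisons. A companion formula gives its complexity up to a constant factor for every matroid. It also gives the leading constant for minimum spanning trees of every simple bridgeless graph whose average degree tends to infinity. Even for complete graphs, these constants were not previously known.

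## I. Introduction

In the noisy query model of Feige, Raghavan, Peleg and Upfal [FRPU94], an algorithm adaptively reads input bits or compares input numbers. Each answer is wrong with probability $p$, independently of the others. Repeating every query logarithmically many times removes the noise, and the central question is how much of this repetition a problem really needs.

The answer is known, with its leading constant, for several fully symmetric problems, including OR, threshold, counting and sorting. Much less is known when the input has combinatorial structure. Gu, Li and Xu [GLX25] drew attention to this gap, particularly for graph problems, and called for characterizations that cover general classes of functions. Existing bounds for graph problems leave a constant factor open when any pair of vertices may be an edge. They do not determine how the cost depends on a general host graph.

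This paper considers two families of problems. In $\mathsf{RANK}$, an unknown set is read through noisy bit queries, and the goal is the size of its largest independent subset. Examples include the number of connected components and the matching number of an unknown subgraph of a known graph. In $\mathsf{BASIS}$, the elements of a known matroid have unknown weights, accessed by noisy comparisons, and the goal is the minimum-weight basis.

### A. Main Contribution

We show that one entropy program governs both problems. Let $y$ maximize $\sum_e\log y_e$ over the convex hull of the independent sets. Up to lower-order terms, element $e$ contributes
$$
\frac{\log(ny_e/\delta)}{D_{\mathsf{KL}}(p\|1-p)}
$$
queries to the complexity of $\mathsf{RANK}$. This holds for every matroid, and more generally for every $k$-matchoid with fixed $k$. For $\mathsf{BASIS}$, the same expression with $\min\{y_e,1-y_e\}$ in place of $y_e$ gives the order of the complexity for every matroid. It gives the leading constant under a condition satisfied by all simple bridgeless graphs of growing average degree.

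Both lower bounds come from one lemma. We draw the input from a hard-core distribution, so that the posterior is again hard-core, however the queries are chosen. A second-moment inequality shows that an accurate algorithm must make the posterior weights of the relevant elements sum to $O(\delta)$. Wald's identity converts this into a query bound with the exact constant. A decomposition used in online contention resolution supplies a prior under which almost every element is relevant.

The algorithms give each element its own error budget, inversely proportional to $y_e$. The optimality condition of the entropy program says precisely that these budgets sum to $O(\delta)$ on every independent set.

### B. Related Work

Feige et al. [FRPU94] determined the order of the noisy complexity of threshold, selection and sorting, and noted a lower bound for bipartite matching. Leading constants were later found for sorting [GX23], for OR and MAX [ZWGJW23], and for threshold and counting [WGZW24, GLX25]. The OR and MAX bounds are the rank-one cases of our theorems.

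For graphs, Fotakis et al. [FGPST22] find a spanning tree with $O(n\log n)$ noisy edge queries in a host graph with $n$ edges. Gu, Li and Xu [GLX25] proved that connectivity on $v$ vertices needs $\Omega(v^2\log v)$ queries. Their later work [GLX26] gives a general lower bound from the degeneracy of a function's sensitivity graph. It recovers the earlier nontrivial lower bounds for bit queries, but only up to constant factors. These two papers are the closest to ours. Their lower bounds use a three-phase revelation argument, which we do not need.

We use several known ideas. The entropy program is the entropy of a convex corner [CKLMS90], and for matroids its optimizer is Fujishige's lexicographically optimal base [Fuj80]. The chain decomposition in Lemma 3.1 is due to Feldman, Svensson and Zenklusen [FSZ16]. Our tests are Wald's sequential tests [Wal45], whose asymmetric form is also used in [GLX25]. The $\mathsf{BASIS}$ algorithm screens elements against a random sample and finishes with a constant-factor algorithm, as [ZWGJW23] does for MAX. Its sampling step is that of Karger, Klein and Tarjan [KKT95], which Chen, Gupta and Li [CGL16] applied to matroid bandits.

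### C. Paper Organization and Notation

Section II defines the problems and states the results. Sections III and IV treat $\mathsf{RANK}$ and $\mathsf{BASIS}$. Section V gives extensions and describes what remains open.

*Notation.* Logarithms are natural, the ground set is $E=\{1,\dots,n\}$, and $0<\delta\le1/3$ throughout. We write
$$
c=\log\frac{1-p}{p},\qquad D=D_{\mathsf{KL}}(p\|1-p)=(1-2p)c .
$$
We abbreviate $X\cup\{e\}$ to $X+e$ and $\sum_{e\in F}y_e$ to $y(F)$. For a matroid $\mathcal M$, the symbols $r$, $\operatorname{cl}$, $\mathcal M^*$, $\mathcal M|F$ and $\mathcal M/F$ denote rank, closure, dual, restriction and contraction [Oxl11]. The noise level $p$ is fixed except in Section V.

## II. Problem Formulation and Main Results

### A. Noisy $\mathsf{RANK}$ Problem

An *independence system* is a family $\mathcal I$ of subsets of $E$ that is closed under taking subsets. We assume that it contains every singleton. For an unknown $X\subseteq E$, the goal is to compute
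$$
\mathsf{RANK}(X)=\max\{|I|:I\subseteq X,\ I\in\mathcal I\}.
$$
A query to $e$ returns $\mathbf 1\{e\in X\}$, flipped with probability $p$. Algorithms may be adaptive and randomized, and may stop at a random time. Let $N^{\mathsf{RANK}}_\delta(\mathcal I)$ be the infimum of the worst-case expected number of queries, over algorithms with error probability at most $\delta$ on every input.

The system is a *$k$-matchoid* if there are matroids $\mathcal M_j$ on sets $E_j\subseteq E$ such that:

- each element belongs to at least one and at most $k$ of the sets $E_j$;
- $I\in\mathcal I$ exactly when every $I\cap E_j$ is independent in $\mathcal M_j$.

Matroids are $1$-matchoids, the matchings of a graph form a $2$-matchoid, and an intersection of $k$ matroids is a $k$-matchoid.

Let $\operatorname{conv}(\mathcal I)$ be the convex hull of the indicator vectors of independent sets. The *entropy vector* $y$ is the unique maximizer of $\sum_e\log y_e$ on it. Differentiating from $y$ toward any vertex gives
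$$
\sum_{e\in I}\frac1{ny_e}\le1\qquad(I\in\mathcal I). \tag{1}
$$
In particular, $ny_e\ge1$. Define
$$
\Phi=\sum_{e\in E}\log\frac{ny_e}{\delta},\qquad\text{so that}\qquad \Phi\ge n\log\frac1\delta\ge n .
$$

### B. Noisy $\mathsf{BASIS}$ Problem

Let $\mathcal M$ be a known matroid on $E$ whose elements have unknown distinct weights. A query to $(e,f)$ reports which element is lighter, and is wrong with probability $p$. The goal is the minimum-weight basis $B$. Define $N^{\mathsf{BASIS}}_\delta(\mathcal M)$ as above. Loops and coloops can be removed without queries, so we assume there are none.

Let $y$ be the entropy vector of $\mathcal M$, and put
$$
z_e=\min\{y_e,1-y_e\},\qquad E_0=\{e:y_e\le\tfrac12\},\qquad E_1=E\setminus E_0,
$$
$$
\mathcal M_0=\mathcal M|E_0,\qquad \mathcal M_1=\mathcal M^*|E_1,\qquad \mathcal M^\circ=\mathcal M_0\oplus\mathcal M_1 .
$$
The following facts are proved in Appendix B.

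**Lemma 2.1.** *Every level set $F=\{e:y_e\le t\}$ satisfies $y(F)=r(F)$. The vector $z$ is positive and lies in the independent-set polytope of $\mathcal M^\circ$, whose rank is $\rho=\sum_ez_e$. If $I$ is independent in $\mathcal M^\circ$ and $\psi:(0,1]\to[0,\infty)$ is nonincreasing, then*
$$
\sum_{e\in I}\psi(z_e)\le\sum_{e\in E}z_e\psi(z_e). \tag{2}
$$

Taking $\psi(t)=1/t$ shows that (1) holds for $z$ and $\mathcal M^\circ$. In particular, $nz_e\ge1$. Define
$$
\Phi^\circ=\sum_{e\in E}\log\frac{nz_e}{\delta}\ \ge\ n\log\frac1\delta .
$$
Since $z_e\le1/2$ and $z_e\log(1/z_e)\le1$,
$$
\rho\log\frac n\delta=\sum_ez_e\Big(\log\frac{nz_e}\delta+\log\frac1{z_e}\Big)\le\frac{\Phi^\circ}2+n. \tag{3}
$$

### C. Main Results

**Theorem 2.2 (Lower bound for $\mathsf{RANK}$).** *For every $k$-matchoid $\mathcal I$,*
$$
D\cdot N^{\mathsf{RANK}}_\delta(\mathcal I)\ge(1-4\delta)\Phi-n\log\frac{k\Phi}n-9n .
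$$

**Theorem 2.3 (Upper bound for $\mathsf{RANK}$).** *For every independence system $\mathcal I$,*
$$
D\cdot N^{\mathsf{RANK}}_\delta(\mathcal I)\le\Phi+n\log\frac\Phi n+(5+3c)n .
$$

**Theorem 2.4 (Lower bound for $\mathsf{BASIS}$).** *For every matroid $\mathcal M$ without loops or coloops,*
$$
D\cdot N^{\mathsf{BASIS}}_\delta(\mathcal M)\ge(1-4\delta)\Phi^\circ-\rho\log\frac n\delta-n\log\frac{\Phi^\circ}n-9n .
$$

**Theorem 2.5 (Upper bound for $\mathsf{BASIS}$).** *For every matroid $\mathcal M$ without loops or coloops,*
$$
D\cdot N^{\mathsf{BASIS}}_\delta(\mathcal M)\le\Phi^\circ+O_p\Big(n+\sqrt{\Phi^\circ\rho\log(n/\delta)}\Big).
$$

**Corollary 2.6.** *Fix $p$ and $k$.*

1. *For all $k$-matchoids and all $\delta\le1/3$, $N^{\mathsf{RANK}}_\delta=\Theta(\Phi)$. If $\delta=o(1)$, then $N^{\mathsf{RANK}}_\delta=(1\pm o(1))\Phi/D$.*
2. *For all matroids without loops or coloops and all $\delta\le1/3$, $N^{\mathsf{BASIS}}_\delta=\Theta(\Phi^\circ)$. If $\delta=o(1)$ and $\rho\log(n/\delta)=o(\Phi^\circ)$, then $N^{\mathsf{BASIS}}_\delta=(1\pm o(1))\Phi^\circ/D$.*
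3. *For minimum spanning trees of simple bridgeless graphs whose average degree tends to infinity, $\delta=o(1)$ gives $N^{\mathsf{BASIS}}_\delta=(1\pm o(1))\Phi/D$.*

*Proof.* If $\delta=o(1)$, then $\Phi/n$ and $\Phi^\circ/n$ tend to infinity, which gives the sharp statements in parts 1 and 2.

By (3), the four theorems also give the $\Theta$ statements when $\delta$ is below some constant $\delta_0(k)$. The upper bounds hold for larger $\delta$ as well. For the lower bounds, a majority vote over $O_k(1)$ runs reduces the error to $\delta_0(k)$, and decreasing $\delta$ only increases $\Phi$ and $\Phi^\circ$.

For part 3, write $r=r(E)=o(n)$. A simple graph of rank $s$ has at most $s^2$ edges. Applying Lemma 2.1 to the lowest level set $F$ therefore gives
$$
\min_ey_e=r(F)/|F|\ge n^{-1/2}.
$$
Also $|E_1|\le2r$, because $y(E)=r$. Hence
$$
\Phi^\circ\ge\tfrac12(n-2r)\log(n/\delta),\qquad \rho\le r,\qquad 0\le\Phi-\Phi^\circ\le2r\log n,
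$$
and part 2 applies. ∎

**Remark 2.1.** Suppose the symmetries of $\mathcal I$ act transitively on $E$, and let $r$ be the largest size of an independent set. Uniqueness of $y$ gives $y_e=r/n$, so $\Phi=n\log(r/\delta)$. Thus, for $v\to\infty$ and $\delta=o(1)$, each of the following has complexity
$$
(1\pm o(1))\frac{v^2\log(v/\delta)}{2D}:
$$

- counting the components of a $v$-vertex graph;
- computing the matching number of a $v$-vertex graph;
- finding the minimum spanning tree of $K_v$.

Without symmetry, size and rank do not determine the answer. Consider the disjoint union of a clique and a cycle, each with $n/2$ edges. Its graphic matroid has $\Phi\sim\frac34n\log n+n\log\frac1\delta$ and $\Phi^\circ\sim\frac14n\log n+n\log\frac1\delta$. Both sharp statements apply to it.

## III. Noisy $\mathsf{RANK}$ Problem

### A. Lower Bound

Let $\mathcal F$ be a nonempty family of subsets of $E$, closed under taking subsets. The *hard-core distribution* on $\mathcal F$ with positive weights $w$ gives $X\in\mathcal F$ probability proportional to $\prod_{e\in X}w_e$. Call $e$ *addable* to $X$ if $e\notin X$ and $X+e\in\mathcal F$. Let $a_e(X)$ indicate this event.

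The first lemma supplies the prior. It is proved in Appendix B.

**Lemma 3.1.** *Let $\mathcal I$ be a $k$-matchoid, let $u\in\operatorname{conv}(\mathcal I)$ be positive, and let $0<\gamma\le1$. There is a family $\mathcal F\subseteq\mathcal I$, closed under taking subsets, with the following property. Under its hard-core distribution with weights $\gamma u$, each element is addable with probability at least $1-k\gamma$.*

The second lemma will be applied to the posterior.

**Lemma 3.2.** *Let $X$ be hard-core on $\mathcal F$ with weights $\lambda$. Let $g:\mathcal F\to\{0,1\}$ be increasing, and put*
$$
\varepsilon=\mathbb E\,g(X),\qquad b_e=\mathbb E\big[a_e(X)\,(g(X+e)-g(X))\big].
$$
*If $G\subseteq E$ and $b_e\ge3/4$ for every $e\in G$, then $\sum_{e\in G}\lambda_e\le4\varepsilon$.*

*Proof.* Assume $G\ne\emptyset$. Since $b_e\le\mathsf P(g(X)=0)$, we have $\varepsilon\le1/4$. Define
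$$
\varphi_e(X)=\mathbf 1\{e\in X\}-\lambda_ea_e(X).
$$
The map $X\mapsto X+e$ is a bijection from the sets to which $e$ is addable onto the sets containing $e$. It multiplies probabilities by $\lambda_e$. Therefore, for every function $h$ on $\mathcal F$,
$$
\mathbb E[\varphi_eh]=\lambda_e\,\mathbb E\big[a_e(X)\,(h(X+e)-h(X))\big]. \tag{4}
$$
Taking $h=\varphi_e$ gives $\mathbb E\varphi_e^2\le\lambda_e+\lambda_e^2$. Taking $h=\varphi_f$ with $f\ne e$ gives
$$
\mathbb E[\varphi_e\varphi_f]=\lambda_e\lambda_f\,\mathbb E\big[a_e(X)\,(a_f(X)-a_f(X+e))\big]\le\lambda_e\lambda_f .
$$

Put $\Lambda=\sum_{e\in G}\lambda_e$ and $\varphi=\sum_{e\in G}\varphi_e$. Then $\mathbb E\varphi^2\le\Lambda+\Lambda^2$, while (4) gives $\mathbb E[\varphi g]\ge3\Lambda/4$. By Cauchy–Schwarz,
$$
\tfrac9{16}\Lambda^2\le\varepsilon(\Lambda+\Lambda^2)\le\varepsilon\Lambda+\tfrac14\Lambda^2 .
$$
Thus $\Lambda\le16\varepsilon/5$. ∎

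The next lemma concerns algorithms that count the elements of $X$ outside a set of their own choosing. This freedom is needed in Section IV.

**Lemma 3.3.** *Let $0<\gamma\le1$, and let $u$ satisfy $L_e:=\log(nu_e/\delta)\ge0$ for all $e$. Let $X$ be hard-core on $\mathcal F$ with weights $\gamma u$, and suppose each element is addable with probability at least $1-\beta$. Suppose an algorithm makes $Q$ noisy bit queries and outputs a set $S$ and a number $j$ with $\mathsf P(|X\setminus S|=j)\ge1-\delta$. Then*
$$
D\,\mathbb EQ\ge\sum_e\big(\mathsf P(e\notin S)-4\delta-4\beta\big)L_e-n\log\frac1\gamma-5n .
$$

*Proof.* Assume $\mathbb EQ<\infty$. Let $T$ be the complete transcript, including the algorithm's own randomness. Let $s_e$ be the number of answers $1$ minus the number of answers $0$ received for $e$. By Bayes' rule, $X$ given $T$ is hard-core on $\mathcal F$ with weights
$$
\lambda_e=\gamma u_e\exp(cs_e).
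$$

Define
$$
\mathcal A_e=\{e\notin S,\ e\text{ is addable to }X,\ |X\setminus S|=j\},\qquad b_e=\mathsf P(\mathcal A_e\mid T),
$$
and put $G=\{e:b_e\ge3/4\}$. Given $T$, the numbers $b_e$ are those of Lemma 3.2 for $g(X)=\mathbf 1\{|X\setminus S|>j\}$. Applying that lemma and averaging over $T$ gives
$$
\mathbb E\sum_{e\in G}\lambda_e\le4\delta. \tag{5}
$$

Let $\mathcal G_e=\mathcal A_e\cap\{e\in G\}$. Since $b_e=0$ for $e\in S$, we always have
$$
b_e\mathbf 1\{b_e\ge3/4\}\ge4b_e-3\cdot\mathbf 1\{e\notin S\}.
$$
Also $\mathsf P(\mathcal A_e)\ge\mathsf P(e\notin S)-\delta-\beta$. Consequently,
$$
\mathsf P(\mathcal G_e)\ge\mathsf P(e\notin S)-4\delta-4\beta. \tag{6}
$$

Let $Q_e$ count the queries to $e$. Lemma A.1, applied conditionally on $X$, gives
$$
D\,\mathbb EQ_e\ge\mathbb E[-cs_e;\,e\notin X],\qquad \mathbb E[\exp(cs_e);\,e\notin X]\le1 .
$$
Because $\mathcal G_e\subseteq\{e\notin X\}$ and $cs_e\le\exp(cs_e)$, it follows that
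$$
D\,\mathbb EQ_e\ge\mathbb E[-cs_e;\,\mathcal G_e]-1 .
$$
Finally,
$$
-cs_e=L_e-\log\frac1\gamma-\log\frac{n\lambda_e}\delta\ \ge\ L_e-\log\frac1\gamma-\frac{n\lambda_e}\delta .
$$
Sum over $e$. Inequality (6) handles the terms $L_e$, and (5) bounds the total contribution of the terms $n\lambda_e/\delta$ by $4n$. ∎

*Proof of Theorem 2.2.* Use the prior of Lemma 3.1 with $u=y$ and $\gamma=n/(k\Phi)$. Every $X$ in its support is independent, so $\mathsf{RANK}(X)=|X|$. Apply Lemma 3.3 with $S=\emptyset$ and $\beta=k\gamma=n/\Phi$. The term involving $\beta$ costs $4\beta\Phi=4n$, which gives the stated bound. ∎

### B. Upper Bound

The algorithm keeps a set of elements that have not been rejected and tries to confirm a largest independent subset of it. It always queries the least confirmed element of that subset. This prevents it from spending many queries on a candidate that contains an absent element. Put
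$$
\ell_e=\Big\lceil\frac1c\log\frac{2ny_e}\delta\Big\rceil,\qquad h=\Big\lceil\frac1c\log\frac{2n}\delta\Big\rceil .
$$

**Algorithm 1: NoisyRank**

1. Set $A\leftarrow E$ and $s_e\leftarrow0$ for all $e$.
2. Choose a largest independent subset $I$ of $A$.
3. If $s_e\ge h$ for every $e\in I$, return $|I|$.
4. Query an element $e\in I$ with the smallest $s_e$. Increase $s_e$ by one if the answer is $1$, and decrease it by one otherwise.
5. If $s_e=-\ell_e$, remove $e$ from $A$ and go to Step 2. Otherwise go to Step 3.

Regard the answers for each element as drawn in advance. Then $s_e$ follows an initial segment of an infinite random walk $W_e$. The element is queried only while $-\ell_e<s_e<h$, so the expected number of queries is finite.

#### 1) Error Analysis

**Lemma 3.4.** *Algorithm 1 errs with probability at most $\delta$.*

*Proof.* Fix a largest independent subset $I^*$ of $X$. By Lemma A.1 and (1), the probability that an element of $I^*$ is removed is at most
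$$
\sum_{e\in I^*}\frac{\delta}{2ny_e}\le\frac\delta2 .
$$
The probability that some element outside $X$ reaches $h$ is at most $n\exp(-ch)\le\delta/2$.

If neither event occurs, the final set $I$ is contained in $X$, so $|I|\le|I^*|$. Also $I^*\subseteq A$, so $|I|\ge|I^*|$. ∎

#### 2) Query Analysis

**Lemma 3.5.** *On every input, the number $Q$ of queries made by Algorithm 1 satisfies*
$$
D\,\mathbb EQ\le\Phi+n\log(\Phi/n)+(5+3c)n .
$$

*Proof.* Put
$$
L_e=\log\frac{ny_e}{\delta},\qquad \eta=\frac n\Phi\le1,\qquad t_e=(1+\eta)L_e+\log\frac1\eta .
$$
Then $\sum_et_e=\Phi+n+n\log(\Phi/n)$.

For $0\le j<h$, call $(e,j)$ *visited* if $e$ is queried at some time when $s_e=j$. Call the pair *high* if $cj\ge t_e$. Let $V$ count the visited high pairs.

If $e\notin X$, Lemma A.1 gives $(1-2p)\mathbb EQ_e\le\ell_e\le(t_e+1)/c+1$. If $e\in X$, then $(1-2p)\mathbb EQ_e$ is the expected final value of $s_e$. That final value is at most the number of visited pairs $(e,j)$, of which at most $t_e/c+1$ are not high. Thus
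$$
(1-2p)\,\mathbb EQ\le\frac{\Phi+n\log(\Phi/n)+2n}c+n+\mathbb EV. \tag{7}
$$

Divide the execution into *phases*, one for each execution of Step 2. Write $\tau_j=cj-\log(1/\eta)$. If $(e,j)$ is high, then $\tau_j\ge0$ and $ny_e\le\exp(\tau_j/(1+\eta))$. By (1), an independent set contains at most $\exp(\tau_j/(1+\eta))$ such elements. This bounds the number of high pairs at level $j$ visited in any one phase.

Consider a phase that ends with the removal of $f$. If it visits a pair at level $j$, then $s_f\ge j$ at that moment, by Step 4. Hence $W_f$ reaches $j$ and later becomes negative. This event has probability at most $\exp(-cj)$ in both cases:

- if $f\notin X$, the walk must climb to $j$ against its drift;
- if $f\in X$, it must fall from $j$ against its drift.

Each element ends at most one phase. The phases before the last therefore contribute to $\mathbb EV$ at most
$$
n\sum_{j:\tau_j\ge0}\exp\Big(-cj+\frac{\tau_j}{1+\eta}\Big)
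\le n\eta\sum_{j:\tau_j\ge0}\exp\Big(-\frac{\eta\tau_j}2\Big)
\le n\eta\Big(1+\frac2{c\eta}\Big)\le n+\frac{2n}c .
$$

In the last phase, every visited high pair has $e\in I$ and $L_e\le cj<\log(2n/\delta)$. Using $\log(2/y_e)\le1/y_e$ and (1), the number of these pairs is at most
$$
\sum_{e\in I}\Big(\frac{\log(2/y_e)}c+1\Big)\le\frac nc+n .
$$

Hence $\mathbb EV\le2n+3n/c$. Substitute this in (7) and multiply by $c$. ∎

Lemmas 3.4 and 3.5 prove Theorem 2.3.

## IV. Noisy $\mathsf{BASIS}$ Problem

### A. Lower Bound

A comparison involves two elements, so it might appear to supply information about both. To avoid losing a factor of two, we choose weights for which each comparison depends on at most one hidden bit.

*Proof of Theorem 2.4.* Apply Lemma 3.1 to $\mathcal M^\circ$ with $u=z$, $k=1$ and $\gamma=n/\Phi^\circ$. Draw $X$ from the resulting prior and assign weights
$$
\omega_e=\begin{cases}
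-e,&e\in E_0\cap X,\\
e,&e\in E_0\setminus X,\\
3n-e,&e\in E_1\setminus X,\\
3n+e,&e\in E_1\cap X.
\end{cases}
$$
Every element of $E_0$ is lighter than every element of $E_1$, so comparisons between the two parts can be simulated without queries. For $e<f$ in $E_0$, we have $\omega_f<\omega_e$ exactly when $f\in X$. For $e<f$ in $E_1$, we have $\omega_f>\omega_e$ exactly when $f\in X$. Each noisy comparison can therefore be simulated exactly with at most one noisy bit query.

The set $X\cap E_0$ consists of the lightest elements and is independent in $\mathcal M$. By the greedy rule, $B\cap E_0$ is a basis of $\mathcal M_0$ containing it. Dually, $E\setminus B$ is the maximum-weight basis of $\mathcal M^*$. Hence $E_1\setminus B$ is a basis of $\mathcal M_1$ containing $X\cap E_1$. Their union has size $\rho$ and contains $X$.

Given an algorithm's output $\widehat B$, put
$$
S=(\widehat B\cap E_0)\cup(E_1\setminus\widehat B),
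$$
and replace $S$ by $\emptyset$ if $|S|>\rho$. Whenever $\widehat B=B$, we have $|X\setminus S|=0$. Lemma 3.3 thus applies with $j=0$, $\beta=\gamma$ and $L_e=\log(nz_e/\delta)$. Since $|S|\le\rho$,
$$
\sum_e\mathsf P(e\notin S)L_e\ge\Phi^\circ-\rho\log(n/\delta).
$$
Together with $4\beta\Phi^\circ=4n$, this proves the theorem. ∎

### B. Upper Bound

The algorithm shows that most elements of $E_0$ lie outside $B$ and that most elements of $E_1$ lie inside $B$. It then sorts the elements that remain undecided.

Let $\prec_0$ be the order of increasing weight and $\prec_1$ the order of decreasing weight. Every sort below uses Lemma A.2 with error probability $\delta/(6n)$. In this section, put
$$
\ell_e=\Big\lceil\frac1c\log\frac{2nz_e}\delta\Big\rceil,\qquad h=\Big\lceil\frac{\log n}c\Big\rceil .
$$

**Algorithm 2: NoisyBasis**

1. For $i=0,1$, form $R_i\subseteq E_i$ by including each $e\in E_i$ independently with probability $\sqrt{z_e}$. Sort $R_i$ by $\prec_i$. Let $F_i$ be the greedy basis of $\mathcal M_i|R_i$ in the resulting order.
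2. For $i=0,1$ and each $e\in E_i\setminus R_i$, proceed as follows.
   - If $F_i+e$ is independent in $\mathcal M_i$, keep $e$.
   - Otherwise, let $C$ be the unique circuit in $F_i+e$, and let $f$ be the last element of $C\setminus\{e\}$ in the sorted order. Compare $e$ and $f$ repeatedly, tracking the number of answers $e\prec_if$ minus the number of opposite answers. Keep $e$ if this difference reaches $h$, and discard $e$ if it reaches $-\ell_e$.
3. Let $U$ consist of $R_0$, $R_1$ and all kept elements. Sort $U$ by increasing weight.
4. Return the greedy basis of $\mathcal M$ for the following order: $E_1\setminus U$ first, then $U$ in sorted order, then $E_0\setminus U$.

#### 1) Error Analysis

**Lemma 4.1.** *Algorithm 2 errs with probability at most $\delta$.*

*Proof.* The three sorts fail with total probability at most $\delta/2$. Put $S_0=B\cap E_0$ and $S_1=E_1\setminus B$. The set $S_0\cup S_1$ is independent in $\mathcal M^\circ$.

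Condition on any outcome of Step 1 in which both sorts are correct. Suppose $e\in S_i$ is tested against $f$. By Lemma A.3, applied to $\mathcal M$ or to $\mathcal M^*$, the $\prec_i$-last element of a circuit of $\mathcal M_i$ does not belong to $S_i$. Thus $e\prec_if$, and Lemma A.1 bounds the probability of discarding $e$ by $\delta/(2nz_e)$. By (2), these probabilities sum to at most $\delta/2$ over $S_0\cup S_1$.

If no element of $S_0\cup S_1$ is discarded, then $E_1\setminus U\subseteq B$ and $(E_0\setminus U)\cap B=\emptyset$. Step 4 then only moves elements of $B$ to the front of the true order and elements outside $B$ to its end. By Lemma A.3, the greedy basis is still $B$. ∎

#### 2) Query Analysis

**Lemma 4.2.** *The expected number of comparisons made by Algorithm 2 is at most*
$$
\frac{\Phi^\circ}D+O_p\Big(n+\sqrt{\Phi^\circ\rho\log(n/\delta)}\Big).
$$

*Proof.* Put $Z=\sum_e\sqrt{z_e}$. Then $Z\ge1$ and $\mathbb E|R_0\cup R_1|=Z$.

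Call $e\in E_i$ *light* if it is not spanned in $\mathcal M_i$ by the elements of $R_i$ that precede it in the true order $\prec_i$. This event is independent of whether $e$ is sampled. Let $F_i^*$ be the greedy basis of $\mathcal M_i|R_i$ in the true order. Then $e\in F_i^*$ exactly when $e$ is light and sampled. Hence (2) gives
$$
\mathbb E\,\#\{\text{light elements}\}=\mathbb E\sum_{e\in F_0^*\cup F_1^*}z_e^{-1/2}\le Z .
$$

Call an element *exceptional* if it is light or if a sort in Step 1 failed. The expected number of exceptional elements is at most $Z+1$.

An unsampled element $e\in E_i$ that is not exceptional is spanned by earlier elements of $F_i$. Its test therefore has $f\prec_ie$. By Lemma A.1, this test uses at most $\ell_e/(1-2p)$ comparisons in expectation and keeps $e$ with probability at most $1/n$. Any other test uses at most $(\ell_e+h)/(1-2p)$ comparisons in expectation.

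It follows that $\mathbb E|U|\le2Z+2$. By Lemma A.2, the total expected cost is at most
$$
\frac{\sum_e\ell_e}{1-2p}+O_p\Big(Z\log\frac n\delta\Big)\le\frac{\Phi^\circ}D+O_p\Big(n+Z\log\frac n\delta\Big).
$$

Finally, write $L_e=\log(nz_e/\delta)\le\log(n/\delta)$. Since $\sqrt{z_e}\log(1/z_e)\le1$, Cauchy–Schwarz gives
$$
Z\log\frac n\delta\le n+\sum_e\sqrt{z_e}\,L_e
\le n+\Big(\sum_eL_e\sum_ez_eL_e\Big)^{1/2}
\le n+\sqrt{\Phi^\circ\rho\log(n/\delta)} .\qquad∎
$$

Lemmas 4.1 and 4.2 prove Theorem 2.5.

## V. Extensions

*Varying $p$ and $k$.* Theorems 2.2 and 2.3 contain no hidden constants. They give $N^{\mathsf{RANK}}_\delta=(1\pm o(1))\Phi/D$ whenever $\delta=o(1)$ and $c+\log k=o(\Phi/n)$. For fixed $k$, this includes every sequence with $p\to1/2$. It also includes $p\to0$ when $\log(1/p)=o(\Phi/n)$.

*Finding the set.* When Algorithm 1 succeeds as in Lemma 3.4, its final set $I$ is a largest independent subset of $X$. Finding such a set determines its size. Both bounds therefore hold for finding a spanning forest or a maximum matching.

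*Known weights.* Give the elements known positive weights, and ask for the largest weight of an independent subset of $X$. Both bounds hold unchanged. In Algorithm 1, choose $I$ of maximum weight. In Lemma 3.3, replace $|X\setminus S|$ by the total weight of $X\setminus S$. The quantity $b_e$ of Lemma 3.2 is then at least $\mathsf P(\mathcal A_e\mid T)$, which is all that (5) requires.

*What remains open.* We determine $N^{\mathsf{BASIS}}_\delta$ only up to a constant factor when $\rho\log(n/\delta)$ is comparable to $\Phi^\circ$. Also, the lower bound for $\mathsf{RANK}$ concerns the exact value of the rank. It does not give the leading constant for deciding whether the rank is full, as in testing connectivity or the existence of a perfect matching.

## Appendix A: Useful Lemmas

**Lemma A.1 (Sequential tests [Wal45]).** *Let an adaptive procedure with finite expected length query a fixed bit $x$ a total of $q$ times. Let $s$ be the final number of answers $1$ minus the number of answers $0$. If $x=0$, then*
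$$
\mathbb Es=-(1-2p)\,\mathbb Eq,\qquad \mathbb E\exp(cs)\le1,
$$
*and the running difference ever reaches $j\ge0$ with probability at most $\exp(-cj)$. If $x=1$, the same statements hold for $-s$.*

These statements follow by optional stopping. When $x=0$, the running values of $s+(1-2p)q$ and $\exp(cs)$ are martingales.

**Lemma A.2 (Noisy sorting [FRPU94]).** *For $0<\alpha<1/2$, one can sort $m$ elements with error probability at most $\alpha$ using $O_p(m\log(m/\alpha))$ noisy comparisons.*

**Lemma A.3 (Greedy rule; see [Oxl11]).** *For any total order on a matroid, the greedy basis contains no element that is last in a circuit. A basis $B$ is the greedy basis exactly when every $e\notin B$ is last in the unique circuit of $B+e$. For distinct weights in increasing order, the greedy basis is the minimum-weight basis, and its complement is the maximum-weight basis of the dual.*

## Appendix B: Helper Lemmas

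*Proof of Lemma 2.1.* Put $F_t=\{e:y_e\le t\}$. By first-order optimality, $y$ maximizes the linear function
$$
u\longmapsto\sum_e\frac{u_e}{y_e}=\int_0^\infty u(F_{1/\tau})\,d\tau
$$
over the independent-set polytope. Every feasible $u$ satisfies $u(F_t)\le r(F_t)$. A greedy basis in order of increasing $y_e$ attains all these bounds simultaneously. Hence $y(F_t)=r(F_t)$ for every $t$.

In particular, $y(E)=r(E)$, so $y$ is a convex combination of bases of $\mathcal M$. Thus $1-y$ is a convex combination of bases of $\mathcal M^*$. Restricting to $E_0$ and $E_1$ shows that $z$ lies in the polytope of $\mathcal M^\circ$.

For $U=E\setminus F_t$, the dual rank is
$$
r^*(U)=|U|-r(E)+r(F_t)=\sum_{e\in U}(1-y_e).
$$
Applied to $U=\{e:y_e=1\}$, this shows that all such elements would be coloops. So $z$ is positive. The two rank identities also show that every level set $F=\{e:z_e\le t\}$ has rank $z(F)$ in $\mathcal M^\circ$. Taking $F=E$ gives the rank $\rho$.

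Finally, each set $F=\{e:\psi(z_e)>\tau\}$ is a level set of $z$. Hence $|I\cap F|\le z(F)$, and integrating over $\tau\ge0$ proves (2). ∎

*Proof of Lemma 3.1.* Let $R$ contain each $e$ independently with probability $\gamma u_e$. Fix one of the matroids $\mathcal M_j$, with rank function $r$. It has no loops, and $u(N)\le r(N)$ for every $N\subseteq E_j$. We construct a chain
$$
E_j=N_0\supsetneq N_1\supsetneq\dots\supsetneq N_t=\emptyset
$$
such that
$$
\mathsf P\big(e\in\operatorname{cl}((R\cap N_i)\cup N_{i+1})\big)\le\gamma\qquad(e\in N_i\setminus N_{i+1}). \tag{8}
$$

Given a nonempty $N_i$, work in $\mathcal M_j|N_i$ and minimize
$$
\Psi(S)=\mathbb E\,r((R\cap N_i)\cup S)-(1-\gamma)r(S)\qquad(S\subseteq N_i).
$$
This function depends only on the closure of $S$. Moreover,
$$
\Psi(\emptyset)\le\gamma u(N_i)\le\gamma r(N_i)=\Psi(N_i).
$$
So some proper flat $N_{i+1}$ is a minimizer. For $e\in N_i\setminus N_{i+1}$, the inequality $\Psi(N_{i+1}+e)\ge\Psi(N_{i+1})$ is exactly (8).

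Let $\mathcal F_j$ consist of the sets $X\subseteq E$ such that, for every $i$, the set $X\cap(N_i\setminus N_{i+1})$ is independent in $(\mathcal M_j|N_i)/N_{i+1}$. For such a set, $X\cap E_j$ is independent in $\mathcal M_j$. Therefore $\mathcal F=\bigcap_j\mathcal F_j$ is contained in $\mathcal I$ and is closed under taking subsets.

Let $X$ be hard-core on $\mathcal F$ with weights $\gamma u$. Given all other coordinates, $e$ belongs to $X$ with probability at most $\gamma u_e/(1+\gamma u_e)\le\gamma u_e$. Revealing the coordinates one at a time therefore couples $X$ and $R$ so that $X\subseteq R$.

Fix $e$. With probability at least $1-k\gamma$, the event in (8) fails for each of the at most $k$ matroids containing $e$. In that case $e\notin R$, and $X+e$ belongs to every $\mathcal F_j$. Thus $e$ is addable. ∎
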